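\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CT}{\mathsf{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathrm{E}}
\newcommand{\asto}{\overset{a.s.}{\longrightarrow}}
\newcommand{\uh}{\hat{u}}
\newcommand{\zh}{\hat{z}}
\newcommand{\thh}{\hat{\theta}}
\newcommand{\smax}{\sigma_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\begin{frontmatter}
\title{A short proof of the asymptotic performance of PCA\\ for high-dimensional heteroscedastic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

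\begin{abstract}
Principal Component Analysis (PCA) is often applied to high-dimensional data whose noise level varies from sample to sample.
Hong, Balzano and Fessler found its asymptotic recovery of the underlying subspace, amplitudes and coefficients in terms of the roots of two rational functions.
Their proof starts from three substantial results of random matrix theory: the limiting spectral distribution of the noise, the convergence of its largest singular value, and a general theorem on low-rank perturbations.
This paper gives a short proof of the full theorem that uses none of them.
Its tools are Slepian's inequality and a moment bound for quadratic forms, and all its resolvents are evaluated on the real line.
A few more lines prove the phase transition that the same authors conjectured.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Principal Component Analysis (PCA) estimates a low-dimensional subspace from noisy samples $y_1,\dots,y_n\in\bC^d$.
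Write $Y=(y_1,\dots,y_n)$.
The principal components $\uh_1,\dots,\uh_k$ are orthonormal eigenvectors of $YY^\CT/n$ for its $k$ largest eigenvalues $\thh_1^2\ge\dots\ge\thh_k^2$.
The numbers $\thh_i$ are the PCA amplitudes, and the vectors $\zh^{(i)}=Y^\CT\uh_i/\thh_i$ are the score vectors.
This paper concerns the limits of these estimates when some samples are noisier than others.

\subsection{High-dimensional, heteroscedastic data}

Data pooled from several instruments or sources rarely share one noise level.
When $d$ is comparable to $n$, the performance of PCA on such data depends on the whole distribution of the noise variances.
Hong, Balzano and Fessler~\cite[Theorem~1]{hong2018} determined this dependence.
Their formulas involve only two rational functions, $A$ and $B_i$, and imply that for a given average noise variance PCA does best when all the variances agree.

\subsection{Contributions of this paper}

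This paper proves that theorem directly. The proof covers real and complex data, every sample-to-dimension ratio, repeated amplitudes, and amplitudes at or below the recovery threshold, all with almost sure convergence.
It is organized around one antiderivative $f$ of $A$ and has three main ideas.
\begin{itemize}
\item[a)] Slepian's inequality followed by the Cauchy--Schwarz inequality bounds the squared norm of the noise by the minimum of $f$. This is the sharp constant, and it is obtained before anything else is known about the spectrum.
\item[b)] The resolvent of the noise is therefore bounded at every real point above that minimum. Removing one sample shows that its normalized trace at $f(x)$ tends to $1/x$. No limiting distribution has to be constructed and no support has to be located.
\item[c)] The Gram matrix of the data is the Gram matrix of a noise matrix plus an independent positive semidefinite matrix of rank at most $k$. The resulting $k\times k$ problem is asymptotically diagonal, with entries proportional to $B_1,\dots,B_k$. A single identity then gives every recovery, on both sides of the threshold.
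\end{itemize}

\subsection{Relationship to previous works}

The proof in~\cite{hong2018} takes the limiting spectral distribution of the noise and the convergence of its largest singular value from Bai and Silverstein~\cite{bai1998,bai2010}.
It then adapts the perturbation theorem of Benaych-Georges and Nadakuditi~\cite{benaych2012} to the model, and simplifies the resulting integral transforms using their behavior at the edge of the support.
Chapon, Couillet, Hachem and Mestre~\cite{chapon2014} locate the outlying singular values for complex Gaussian noise of the same form; they too quote the limiting distribution and~\cite{bai1998}.
Weighted PCA is analyzed in~\cite{hong2023}.

Ding and Yang~\cite{ding2021} and Su and Wu~\cite{su2022} treat more general noise with separable covariance by means of local laws.
They obtain convergence rates and also the delocalization of non-outlier singular vectors.
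The phase transition in Theorem~\ref{thm:phase} is thus known in closely related models, and the contribution here is its short proof.

Several ingredients below are classical.
Separating signal coordinates from noise coordinates to obtain a $k\times k$ problem is the method of Paul~\cite{paul2007} for homoscedastic data; see also~\cite{johnstone2018}.
Removing one sample at a time is the method of Silverstein and Bai~\cite{silversteinbai1995}.
Up to a change of variables, $f$ is the inverse Stieltjes transform studied by Silverstein and Choi~\cite{silversteinchoi1995}, and it also appears in~\cite{hong2018}.
For $k=1$, the vanishing of the recovery is deduced from an infinite derivative at the edge in~\cite{benaych2012}.

The comparison process in Lemma~\ref{lem:norm} goes back to Gordon~\cite{gordon1985}; see also~\cite{davidson2001}.
Han~\cite{han2022} uses Gaussian comparison to get sharp upper bounds in the spiked covariance model, and Collins and Yamagishi~\cite{collins2026} use it for edge bounds on matrix-valued GUE sums.
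Our passage from real to complex noise compares trace moments, in the spirit of Bandeira and van Handel~\cite{bandeira2016}.
The saving in this paper comes from proving the sharp norm bound first, after which each of the other ingredients is needed only in an elementary form.

\subsection{Organization of the paper}

Section~\ref{sct:result} gives the model and the results.
Section~\ref{sct:proof} proves the recovery theorem, and Section~\ref{sct:phase} proves the phase transition.
Section~\ref{sct:discussion} comments on the scope of the method.

\section{Main results} \label{sct:result}

\subsection{Model for heteroscedastic data} \label{sct:model}

Let $\bF$ be $\bR$ or $\bC$. The model of~\cite[Section~2.1]{hong2018}, in matrix form, is
\begin{equation} \label{eq:model}
Y=U\Theta Z^\CT+EH .
\end{equation}
Its deterministic parts are:
\begin{itemize}
\item[] $U=(u_1,\dots,u_k)\in\bF^{d\times k}$, which has orthonormal columns,
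\item[] $\Theta=\diag(\theta_1,\dots,\theta_k)$, with amplitudes $\theta_1\ge\dots\ge\theta_k>0$,
\item[] $H=\diag(\eta_1,\dots,\eta_n)$, where $n_\ell$ of the noise levels $\eta_t$ equal $\sigma_\ell\geq0$ and $n_1+\dots+n_L=n$.
\end{itemize}
Its random parts are independent of each other:
\begin{itemize}
\item[] $Z=(z^{(1)},\dots,z^{(k)})\in\bC^{n\times k}$ has iid entries with mean zero and variance one, whose law satisfies a log-Sobolev inequality,
\item[] $E=(\varepsilon_1,\dots,\varepsilon_n)\in\bF^{d\times n}$ has iid entries with mean zero, variance one and finite fourth moment, and the law of each column is unitarily invariant (orthogonally invariant if $\bF=\bR$).
\end{itemize}
The log-Sobolev inequality will be used only because it makes all moments finite~\cite[Lemma~2.3.3]{anderson2010}.

Limits are taken as $n,d\to\infty$ with $n/d\to c>0$ and $n_\ell/n\to p_\ell$, all other parameters being fixed.
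As is implicit in~\cite{hong2018}, the largest noise level $\smax$ is positive and has a positive limiting proportion.

\subsection{Expressions for asymptotic recovery}

For $x>\smax^2$ define
\begin{equation} \label{eq:ABf}
A(x)=1-c\sum_{\ell=1}^L\frac{p_\ell\sigma_\ell^4}{(x-\sigma_\ell^2)^2},\qquad
B_i(x)=1-c\theta_i^2\,s(x),\qquad
f(x)=x\left(1+c\sum_{\ell=1}^L\frac{p_\ell\sigma_\ell^2}{x-\sigma_\ell^2}\right),
\end{equation}
where $s(x)=\sum_\ell p_\ell/(x-\sigma_\ell^2)$.
Both $A$ and $B_i$ increase strictly from $-\infty$ to $1$ on this interval.
Their zeros there, $\alpha$ and $\beta_i$, are therefore the largest real roots of these rational functions.
Moreover $\beta_1\ge\dots\ge\beta_k$, and $A(\beta_i)>0$ if and only if $\beta_i>\alpha$.
For a subspace $\mathcal{S}$, let $|\langle w,\mathcal{S}\rangle|$ be the norm of the orthogonal projection of $w$ onto $\mathcal{S}$.

\begin{theorem}[Recovery of individual components; Hong, Balzano and Fessler] \label{thm:rs}
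Let $i\in\{1,\dots,k\}$ and $J=\{j:\theta_j=\theta_i\}$. Then
\begin{equation} \label{eq:amp}
\thh_i^2\asto \frac1c\, f\{\max(\alpha,\beta_i)\}.
\end{equation}
If $A(\beta_i)>0$, then also
\begin{gather}
|\langle\uh_i,\Span\{u_j:j\in J\}\rangle|^2\asto\frac{A(\beta_i)}{\beta_iB_i'(\beta_i)},
\qquad
|\langle\uh_i,\Span\{u_j:j\notin J\}\rangle|^2\asto0, \label{eq:left}\\
\begin{aligned}
\left|\left\langle\frac{\zh^{(i)}}{\sqrt n},\Span\{z^{(j)}:j\in J\}\right\rangle\right|^2
&\asto\frac{A(\beta_i)}{c\{\beta_i+(1-c)\theta_i^2\}B_i'(\beta_i)},\\
\left|\left\langle\frac{\zh^{(i)}}{\sqrt n},\Span\{z^{(j)}:j\notin J\}\right\rangle\right|^2&\asto0,
\end{aligned} \label{eq:right}\\
\sum_{j\in J}\langle\uh_i,u_j\rangle\left\langle\frac{\zh^{(i)}}{\sqrt n},\frac{z^{(j)}}{\|z^{(j)}\|}\right\rangle^*
\asto\frac{A(\beta_i)}{\sqrt{c\beta_i\{\beta_i+(1-c)\theta_i^2\}}\,B_i'(\beta_i)}. \label{eq:mix}
\end{gather}
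\end{theorem}

The remaining case is Conjecture~1 of~\cite{hong2018}.

\begin{theorem}[Phase transition] \label{thm:phase}
If $A(\beta_i)\le0$, then
\[
|\langle\uh_i,\Span\{u_1,\dots,u_k\}\rangle|^2\asto0,\qquad
\left|\left\langle\frac{\zh^{(i)}}{\sqrt n},\Span\{z^{(1)},\dots,z^{(k)}\}\right\rangle\right|^2\asto0 .
\]
\end{theorem}

Since $f(x)=x\{1-c+cxs(x)\}$ and $s(\beta_i)=1/(c\theta_i^2)$, the value of $f$ at $\beta_i$ can also be written as
\begin{equation} \label{eq:fbeta}
f(\beta_i)=\beta_i\{\beta_i+(1-c)\theta_i^2\}/\theta_i^2 .
\end{equation}

\subsection{Importance of homoscedasticity}

Theorem~2 of~\cite{hong2018} is a consequence of these formulas. We include it for completeness; the convexity argument is the one given there.

\begin{corollary}
Fix $c$, $\theta_i$ and $\bar\sigma^2=\sum_\ell p_\ell\sigma_\ell^2$.
Among the distributions of noise variances with $A(\beta_i)>0$, the homoscedastic one gives the smallest limit in~\eqref{eq:amp} and the largest nonzero limits in~\eqref{eq:left} and~\eqref{eq:right}.
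\end{corollary}

\begin{proof}
Let $\sigma$ equal $\sigma_\ell$ with probability $p_\ell$, and put $T=c\theta_i^2/(\beta_i-\sigma^2)>0$.
Then $\bE T=1$ and $\bE(\sigma^2T)=\beta_i-c\theta_i^2$, so Jensen's inequality gives
\[
\beta_i=\bar\sigma^2+c\theta_i^2\,\bE(1/T)\ge\bar\sigma^2+c\theta_i^2,\qquad
B_i'(\beta_i)=\frac{\bE (T^2)}{c\theta_i^2}\ge\frac1{c\theta_i^2},\qquad
1-A(\beta_i)=\frac{\bE(\sigma^4T^2)}{c\theta_i^4}\ge\frac{\bar\sigma^4}{c\theta_i^4}.
\]
Equality holds exactly when $\sigma$ is constant. Substitute these bounds into~\eqref{eq:fbeta}, \eqref{eq:left} and~\eqref{eq:right}.
\end{proof}

\section{Proof of Theorem~\ref{thm:rs}} \label{sct:proof}

The proof has six steps. Sections~\ref{sct:split}--\ref{sct:diag} isolate and analyze the noise, and Sections~\ref{sct:reduce}--\ref{sct:vectors} put the signal back.
We use two general inequalities.

\medskip
\noindent\textbf{Slepian's inequality}~\cite[Corollary~3.12]{ledoux1991}.
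Let $\Phi$ and $\Psi$ be centered real Gaussian processes with continuous paths on a compact metric space.
If $\bE\Phi_\omega\Phi_{\omega'}\ge\bE\Psi_\omega\Psi_{\omega'}$ for all $\omega,\omega'$, with equality when $\omega=\omega'$, then $\Pr(\max\Phi>r)\le\Pr(\max\Psi>r)$ for all $r$.

\medskip
\noindent\textbf{Moments of quadratic forms}~\cite[Lemma~B.26]{bai2010}.
If $\xi\in\bC^N$ has independent entries with mean zero, variance one and $\bE|\xi_j|^{12}\le\nu$, then
$\bE|\xi^\CT M\xi-\tr M|^6\le C_\nu(\tr MM^\CT)^3$ for every deterministic matrix $M$.

\medskip
In particular, if $N=O(d)$ and $M$ is independent of $\xi$, then
$\Pr(|\xi^\CT M\xi-\tr M|>\delta d,\ \|M\|\le C)=O(d^{-3})$ for fixed $\delta,C>0$.
By the Borel--Cantelli lemma,
\begin{equation} \label{eq:quad}
(\xi^\CT M\xi-\tr M)/d\asto0,
\end{equation}
uniformly over any $O(d)$ such forms for which, almost surely, all the norms $\|M\|$ are eventually at most $C$.

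From now on, limits in $n$ are almost sure. They are needed only at countably many deterministic parameter values, so they all hold on one event of probability one. A scalar added to a matrix stands for that multiple of the identity.

\subsection{Separate the signal from the noise} \label{sct:split}

The hypotheses force the noise to be Gaussian, a fact that goes back to Maxwell.
Indeed, invariance shows that an entry $\varepsilon_{11}$ of $\varepsilon_1$ has the law of $(\varepsilon_{11}+\varepsilon_{12})/\sqrt2$.
By iteration it has the law of a normalized sum of $2^m$ independent copies of itself, so it is Gaussian by the central limit theorem.
If $\bF=\bC$, invariance under phases makes it circularly symmetric.

Complete $U$ to a unitary matrix $(U,U_\perp)$ over $\bF$.
Then $U^\CT E$ and $\Xi=U_\perp^\CT E$ are independent standard Gaussian matrices. Put
\[
X=\frac{U_\perp^\CT Y}{\sqrt d}=\frac{\Xi H}{\sqrt d},\qquad
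W=\frac{Y^\CT U}{\sqrt d}=\frac{Z\Theta+HE^\CT U}{\sqrt d},\qquad
V=\frac{Z}{\sqrt n}.
\]
The matrix $X$ is independent of $(V,W)$, and~\eqref{eq:quad} gives $V^\CT V\to I$ and $\|W\|=O(1)$.
The $i$th largest eigenvalue of
\begin{equation} \label{eq:S}
S=Y^\CT Y/d=X^\CT X+WW^\CT
\end{equation}
is $\lambda_i=(n/d)\thh_i^2$.

Differentiating~\eqref{eq:ABf} gives $f'=A$.
Thus $f$ is strictly convex on $(\smax^2,\infty)$, tends to infinity at both ends, and has the minimum
\[
b=f(\alpha)>0 .
\]

\subsection{Bound the norm of the noise}

\begin{lemma} \label{lem:norm}
$\limsup\|X\|^2\le b$.
\end{lemma}

\begin{proof}
First let $\bF=\bR$. Take standard Gaussian $\gamma\in\bR$, $g\in\bR^{d-k}$ and $h\in\bR^n$, independent of each other and of $\Xi$.
For unit vectors $u\in\bR^{d-k}$ and $v\in\bR^n$ write $w=Hv$ and
\[
\Phi_{u,v}=u^\top\Xi w+\gamma\|w\|,\qquad \Psi_{u,v}=\|w\|\,g^\top u+h^\top w .
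\]
Slepian's inequality applies because
\[
\bE\Phi_{u,v}\Phi_{u',v'}-\bE\Psi_{u,v}\Psi_{u',v'}=(1-u^\top u')(\|w\|\|w'\|-w^\top w')
\]
is nonnegative and vanishes on the diagonal.
Let $D=(\alpha-H^2)^{1/2}$, so that $\|Hv\|^2+\|Dv\|^2=\alpha$. By the Cauchy--Schwarz inequality,
\[
\Psi_{u,v}\le\|Hv\|\,\|g\|+\|Dv\|\,\|D^{-1}Hh\|\le\sqrt{dQ},
\qquad\text{where}\quad
Q=\frac\alpha d\left(\|g\|^2+\sum_{t=1}^n\frac{\eta_t^2h_t^2}{\alpha-\eta_t^2}\right).
\]
Note that $\bE Q\to f(\alpha)=b$.
Since $\max\Phi\ge\sqrt d\,\|X\|$ when $\gamma\ge0$, we obtain
\begin{equation} \label{eq:tail}
\Pr(\|X\|^2>r)\le2\Pr(Q>r),\qquad r\ge0 .
\end{equation}

Now let $\bF$ be either field, and let $X_\bR$ be the real version of $X$.
For each integer $q\ge1$, the moment $\bE\tr(XX^\CT)^q$ is a sum, with nonnegative coefficients, of products of moments $\bE\,\zeta^a\bar\zeta^{a'}$ of a standard Gaussian $\zeta\in\bF$.
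For $a=a'$ such a moment is $a!$ in the complex case and $(2a-1)!!\ge a!$ in the real case.
For $a\ne a'$ it is zero in the complex case and nonnegative in the real case.
Hence $\bE\tr(XX^\CT)^q\le\bE\tr(X_\bR X_\bR^\top)^q$. With $\tau=\sqrt d$, this and~\eqref{eq:tail} give
\[
\bE\, e^{\tau\|X\|^2}\le\bE\tr e^{\tau XX^\CT}\le d\,\bE\, e^{\tau\|X_\bR\|^2}\le2d\,\bE\, e^{\tau Q}=2d\,e^{\tau\bE Q+O(1)} .
\]
The last step holds because $Q$ is a sum of $O(d)$ independent $\chi^2_1$ variables with weights $q_j=O(1/d)$, so that $\bE\, e^{\tau Q}=\prod_j(1-2\tau q_j)^{-1/2}$.
Therefore $\Pr(\|X\|^2>\bE Q+\delta)=O(de^{-\delta\sqrt d})$, which is summable for every $\delta>0$.
\end{proof}

\subsection{Find the diagonal of the resolvent} \label{sct:diag}

For real $\lambda>b$ let
\[
G=(\lambda-X^\CT X)^{-1},\qquad R=(\lambda-XX^\CT)^{-1},\qquad m(\lambda)=\frac1d\tr R .
\]
By Lemma~\ref{lem:norm}, the spectra of $G$ and $R$ eventually lie in $[1/\lambda,C]$, where $C=2/(\lambda-b)$.

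\begin{lemma} \label{lem:diag}
If $x>\alpha$ and $\lambda=f(x)$, then $m(\lambda)\to1/x$ and $\max_t|\lambda G_{tt}-x/(x-\eta_t^2)|\to0$.
\end{lemma}

\begin{proof}
Let $\xi_t$ be the $t$th column of $\Xi$, and define $R_t$ like $R$ with the $t$th column of $X$ deleted.
Then $R_t$ is independent of $\xi_t$, and eventually $\|R_t\|\le\|R\|\le C$ for all $t$.
Also $\tr R-\tr R_t=O(1)$, because $R-R_t$ has rank at most one.
The identity $\lambda G=I+X^\CT RX$, the Sherman--Morrison formula and~\eqref{eq:quad} give
\begin{equation} \label{eq:loo}
\frac1{\lambda G_{tt}}=1-\frac{\eta_t^2}{d}\,\xi_t^\CT R_t\xi_t=1-\eta_t^2m(\lambda)+o(1),
\end{equation}
uniformly in $t$. The trace of the same identity is
\begin{equation} \label{eq:trace}
\frac1d\sum_{t=1}^n(\lambda G_{tt}-1)=\frac1d\tr(RXX^\CT)=\lambda m(\lambda)-\frac{d-k}d .
\end{equation}
Let $y\in[1/C,\lambda]$ be a limit point of $1/m(\lambda)$.
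The left side of~\eqref{eq:loo} is at least $1/(\lambda C)$, so $y>\smax^2$.
Substituting~\eqref{eq:loo} into~\eqref{eq:trace} yields $c\sum_\ell p_\ell\sigma_\ell^2/(y-\sigma_\ell^2)=\lambda/y-1$, that is, $f(y)=\lambda$.

This equation has two solutions above $\smax^2$: $x$ and some $x_-(\lambda)<\alpha$.
The second is strictly decreasing in $\lambda$, whereas $1/m$ is increasing.
Fix $\lambda'\in(b,\lambda)$. The preceding paragraph, applied at $\lambda'$, gives
\[
\liminf 1/m(\lambda)\ge\liminf 1/m(\lambda')\ge x_-(\lambda')>x_-(\lambda).
\]
Thus $y=x$, and~\eqref{eq:loo} gives the claim about $G_{tt}$.
\end{proof}

\subsection{Reduce to \texorpdfstring{$k\times k$}{k x k} matrices} \label{sct:reduce}

Keep $x>\alpha$ and $\lambda=f(x)$.
Given $X$, the entries of $V^\CT GV$, $V^\CT GW$ and $W^\CT GW$ are quadratic forms in the $2kn$ independent entries of $Z$ and $E^\CT U$.
By~\eqref{eq:quad}, these three matrices are within $o(1)$ of their conditional means, which are
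\[
\frac1n\sum_tG_{tt}\,I,\qquad \frac1{\sqrt{nd}}\sum_tG_{tt}\,\Theta,\qquad \frac1d\sum_tG_{tt}\,(\Theta^2+\eta_t^2).
\]
By Lemma~\ref{lem:diag}, $n^{-1}\sum_tG_{tt}\to xs(x)/\lambda$ and $d^{-1}\sum_t\eta_t^2G_{tt}\to1-x/\lambda$. Hence
\begin{equation} \label{eq:forms}
V^\CT GV\to\frac{xs(x)}\lambda I,\qquad
V^\CT GW\to\sqrt c\,\frac{xs(x)}\lambda\Theta,\qquad
K:=I-W^\CT GW\to\frac x\lambda\diag\{B_1(x),\dots,B_k(x)\}.
\end{equation}

These limits and the limit of $m$ may be differentiated in $\lambda$.
Indeed, by Lemma~\ref{lem:norm} the second derivatives are eventually bounded near $\lambda$, so each derivative is within $O(\delta)$ of its difference quotient with step $\delta$, uniformly for large $n$.
Since $dG/d\lambda=-G^2$, $dR/d\lambda=-R^2$ and $dx/d\lambda=1/A(x)$, we get
\begin{equation} \label{eq:deriv}
\frac1d\tr R^2\to\frac1{x^2A(x)},\qquad
W^\CT G^2W\to\diag\{\kappa_1(x),\dots,\kappa_k(x)\},
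\end{equation}
where
\begin{equation} \label{eq:kappa}
\kappa_j(x)=\frac{B_j(x)+xB_j'(x)}{f(x)A(x)}-\frac{xB_j(x)}{f(x)^2}.
\end{equation}

\subsection{Count eigenvalues to obtain the amplitudes} \label{sct:count}

By~\eqref{eq:S}, $G^{1/2}(\lambda-S)G^{1/2}=I-G^{1/2}WW^\CT G^{1/2}$, and $G^{1/2}WW^\CT G^{1/2}$ has the same nonzero eigenvalues as $W^\CT GW$.
By Sylvester's law of inertia, the number of eigenvalues of $S$ above $\lambda$ equals the number of negative eigenvalues of $K$.
For $x>\alpha$ outside $\{\beta_1,\dots,\beta_k\}$, this number is eventually $\#\{j:\beta_j>x\}$ by~\eqref{eq:forms}.
So eventually $\lambda_i>f(x)$ if $x<\beta_i$, and $\lambda_i\le f(x)$ if $x>\beta_i$.
It follows that $\lambda_i\to f(\beta_i)$ when $\beta_i>\alpha$, and that $\limsup\lambda_i\le b$ when $\beta_i\le\alpha$.

For the matching lower bound, suppose that $\lambda_i\le b-\delta$ along a subsequence, for some $\delta>0$.
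By~\eqref{eq:S}, fewer than $k$ eigenvalues of $XX^\CT$ then exceed $b-\delta$.
Along that subsequence, $d^{-1}\tr R^2\le\delta^{-2}+o(1)$ for every fixed $\lambda>b$.
This contradicts~\eqref{eq:deriv} for $x$ close to $\alpha$, because $A(\alpha)=0$.
Thus $\lambda_i\to f\{\max(\alpha,\beta_i)\}$ in all cases, which is~\eqref{eq:amp}.

\subsection{Obtain the subspace and coefficient recoveries} \label{sct:vectors}

Let $v=\zh^{(i)}/\sqrt n$ and $a=U^\CT\uh_i$.
Then $\|v\|=1$, $\|a\|\le1$, $Sv=\lambda_iv$ and $W^\CT v=\sqrt{\lambda_i}\,a$.
By~\eqref{eq:S}, $(\lambda-X^\CT X)v=(\lambda-\lambda_i)v+WW^\CT v$. Hence, for every fixed $\lambda>b$,
\begin{equation} \label{eq:key}
v=(\lambda-\lambda_i)Gv+\sqrt{\lambda_i}\,GWa .
\end{equation}

Suppose that $A(\beta_i)>0$, and choose $x=\beta_i$ and $\lambda=f(\beta_i)$.
Then $\lambda_i\to\lambda$, so~\eqref{eq:key} becomes
\begin{equation} \label{eq:v}
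v=\sqrt\lambda\,GWa+o(1),
\end{equation}
with the error measured in Euclidean norm. We use this relation three times.

Multiplying~\eqref{eq:v} by $W^\CT$ gives $Ka\to0$.
Since $B_j(\beta_i)=1-\theta_j^2/\theta_i^2$, it follows from~\eqref{eq:forms} that $a_j\to0$ for $j\notin J$.

Taking squared norms in~\eqref{eq:v}, and using~\eqref{eq:deriv} and~\eqref{eq:kappa} with $B_i(\beta_i)=0$, now gives
\[
1=\lambda\,a^\CT W^\CT G^2Wa+o(1)=\frac{\beta_iB_i'(\beta_i)}{A(\beta_i)}\,\|a\|^2+o(1).
\]
These two facts are~\eqref{eq:left}.

Multiplying~\eqref{eq:v} by $V^\CT$, and using~\eqref{eq:forms}, $s(\beta_i)=1/(c\theta_i^2)$ and~\eqref{eq:fbeta}, gives
\[
V^\CT v=\rho\,a+o(1),\qquad
\rho=\frac{\beta_i}{\theta_i\sqrt{c\lambda}}=\sqrt{\frac{\beta_i}{c\{\beta_i+(1-c)\theta_i^2\}}}.
\]
The columns $z^{(j)}/\sqrt n$ of $V$ are asymptotically orthonormal.
So the two quantities in~\eqref{eq:right} are $\rho^2\|a\|^2+o(1)$ and $o(1)$, and the sum in~\eqref{eq:mix} is $\rho\|a\|^2+o(1)$.
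Substituting the limit of $\|a\|^2$ completes the proof. \qed

\section{Proof of Theorem~\ref{thm:phase}} \label{sct:phase}

Now $\beta_i\le\alpha$, so $\lambda_i\to b$. We must show that $a\to0$ and $V^\CT v\to0$.
We apply~\eqref{eq:key} at $\lambda=f(x)$ and let $x\downarrow\alpha$ after $n\to\infty$.

By Lemma~\ref{lem:norm}, $\limsup\|(\lambda-\lambda_i)G\|\le1$.
Thus~\eqref{eq:key} gives $\limsup b\|GWa\|^2\le4$, and by~\eqref{eq:deriv},
\[
b\,\min_j\kappa_j(x)\cdot\limsup\|a\|^2\le4 .
\]
In~\eqref{eq:kappa} we have $B_j(x)+xB_j'(x)=1+c\theta_j^2\sum_\ell p_\ell\sigma_\ell^2/(x-\sigma_\ell^2)^2\ge1$, while $A(x)\downarrow0$ as $x\downarrow\alpha$.
So every $\kappa_j(x)$ tends to infinity, and $a\to0$.

It now follows from~\eqref{eq:key} that $V^\CT v=(\lambda-\lambda_i)(GV)^\CT v+o(1)$.
Differentiating the first limit in~\eqref{eq:forms} gives $\|GV\|^2=\|V^\CT G^2V\|\to|\phi'(x)|/A(x)$, where $\phi(x)=xs(x)/f(x)$ is smooth near $\alpha$.
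Convexity of $f$ gives $\lambda-b\le(x-\alpha)A(x)$. Therefore
\[
\limsup\|V^\CT v\|^2\le(x-\alpha)^2A(x)\,|\phi'(x)| ,
\]
and the right side tends to zero as $x\downarrow\alpha$. \qed

\section{Discussion and extensions} \label{sct:discussion}

The proof explains where each function in Theorem~\ref{thm:rs} comes from.
The function $f$ is the bound on the squared norm of the noise that the Cauchy--Schwarz inequality produces, and $\alpha$ is the choice that optimizes it.
The functions $B_j$ are, up to a common factor, the limiting eigenvalues of $K$.
The factor $A=f'$ enters the recoveries through the chain rule, and its zero is responsible for the phase transition.

Of the assumptions on the coefficients, the proof needs the log-Sobolev inequality only to supply twelve finite moments.
The invariance of the noise, which is a hypothesis of the theorem, matters more: it gives both the independence in Section~\ref{sct:split} and the Gaussian comparison in Lemma~\ref{lem:norm}.
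Remarks in~\cite{hong2018} describe variants of the model in which the subspace is random and the noise need not be invariant.
Those variants are not treated here. An equally short proof of Lemma~\ref{lem:norm} for general iid noise would be the main step toward them.

\end{document}
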